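\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\E}{\mathcal E}
\newcommand{\w}{\omega}
\newcommand{\la}{\lambda_1^{(\alpha)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks

\title[L\'evy processes in Poissonian potentials]{An elementary proof of the quenched asymptotics for symmetric L\'evy processes in Poissonian potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
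We give a short proof of J.~Wang's almost sure asymptotics for the Feynman--Kac functional of a L\'evy process in a Poissonian potential with shape function $1\wedge|x|^{-d-\beta}$. The process is either rotationally symmetric stable, or has large jumps with at least stretched exponential decay. The proof does not use the Donsker--Varadhan theorem, the integrated density of states, enlargement of obstacles, or Dirichlet heat kernel estimates. The constants come from the Faber--Krahn inequality for light tails and from Cram\'er's theorem on the real line for heavy tails. In an appendix we show that the limit also exists for stable processes, and that it equals Wang's lower bound.
\end{abstract}

\maketitle

\section{Background and main results}\label{s1}

Let $Z$ be a pure-jump symmetric L\'evy process on $\R^d$ with generator $\mathcal L$, L\'evy measure $J(z)\,dz$ and characteristic exponent
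$$\psi(\xi)=\int_{\R^d}(1-\cos\langle\xi,z\rangle)J(z)\,dz.$$
On a probability space $(\Omega,\Q)$, let $\mu^\w=\sum_i\delta_{\w_i}$ be a Poisson point process on $\R^d$ of constant intensity $\rho>0$. For $\beta\in(0,\infty]$, put
$$V^\w(x)=\sum_i\varphi(x-\w_i),\qquad \varphi(x)=1\wedge|x|^{-d-\beta},$$
where $\varphi=\I_{\{|x|\le1\}}$ if $\beta=\infty$. We study the $\Q$-almost sure (quenched) decay of
$$u^\w(t,x)=\Ee_x\left[\exp\left(-\int_0^tV^\w(Z_s)\,ds\right)\right],$$
the Feynman--Kac solution of the parabolic Anderson problem $\partial_tu=\mathcal Lu-V^\w u$, $u(0,\cdot)=1$.

The average $\Ee_\Q[u^\w(t,x)]$ was understood first. Donsker and Varadhan \cite{DV} treated light tailed shape functions, Pastur \cite{Pa} treated heavy tailed ones, and \^Okura \cite{Ok} obtained the corresponding Lifshitz tails of the integrated density of states for L\'evy processes. For Brownian motion, the quenched asymptotics are due to Sznitman \cite{Sz} when $\varphi$ has compact support and to Fukushima \cite{Fu2} when $\beta<2$. Fukushima \cite{Fu1} also showed how to deduce quenched upper bounds from Lifshitz tails. Kaleta and Pietruska-Pa\l uba \cite{KP} carried this method over to jump processes and compactly supported $\varphi$. Wang \cite{W} (see \cite{CW} for the journal version, with Z.-H.~Chen) then proved the two theorems below.

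They concern the following processes.
\begin{itemize}
\item[(S)] $Z$ is rotationally symmetric $\alpha$-stable: $\psi(\xi)=\sigma|\xi|^\alpha$ with $\alpha\in(0,2)$ and $\sigma>0$.
\item[(E)] $J$ is radial and, for some $\alpha_0\in(0,2)$, $\theta\in(0,\infty]$ and $c_0>0$, lies between two positive multiples of
$$|z|^{-d-\alpha_0}\I_{\{|z|\le1\}}+e^{-c_0|z|^\theta}\I_{\{|z|>1\}}.$$
Here we set $\alpha=2$, $\sigma=\frac1{2d}\int|z|^2J(z)\,dz$ and $\vartheta=1\wedge\theta$.
\end{itemize}
Let $w_d$ be the volume of the unit ball, and let $\la$ be the principal Dirichlet eigenvalue in that ball of the process with exponent $\sigma|\xi|^\alpha$. In case (E), this process is the Brownian motion with covariance matrix $\big(\int z_iz_jJ(z)\,dz\big)_{i,j}$. We speak of the \emph{light tailed case} (L) if $\beta>\alpha$, and of the \emph{heavy tailed case} (H) if $\beta<\alpha$. Set $\gamma=\alpha\wedge\beta$ and
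\begin{equation}\label{e:q}
q=\begin{cases}
\displaystyle\Big(\frac{\rho w_d}{d}\Big)^{\alpha/d}\la&\text{in case (L)},\\[3mm]
\displaystyle\frac d{d+\beta}\Big(\frac{\beta}{d(d+\beta)}\Big)^{\beta/d}\Big[\rho w_d\Gamma\Big(\frac\beta{d+\beta}\Big)\Big]^{(d+\beta)/d}&\text{in case (H)}.
\end{cases}
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{W}}]\label{T1}
Assume {\rm(S)} and $\beta\ne\alpha$. Let $A=q^{d/(d+\gamma)}$ and
$$K=(d+\alpha)^{\gamma/(d+\gamma)}\left[\Big(\frac\gamma d\Big)^{d/(d+\gamma)}+\Big(\frac d\gamma\Big)^{\gamma/(d+\gamma)}\right]A.$$
Then, $\Q$-almost surely, for every $x\in\R^d$,
$$\liminf_{t\to\infty}\frac{\log u^\w(t,x)}{t^{d/(d+\gamma)}}\ge-K$$
and
$$\limsup_{t\to\infty}\frac{\log u^\w(t,x)}{t^{d/(d+\gamma)}}\le
\begin{cases}-\alpha(\alpha+d/2)^{-d/(d+\alpha)}A,&\beta\in(\alpha,\infty],\\ -\alpha^{\beta/(d+\beta)}A,&\beta\in(0,\alpha).\end{cases}$$
\end{theorem}

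\begin{theorem}[{\cite[Theorem 1.2]{W}}]\label{T2}
Assume {\rm(E)} and $\beta\ne2$. Then, $\Q$-almost surely, for every $x\in\R^d$,
$$\lim_{t\to\infty}\frac{\log u^\w(t,x)}{t/(\log t)^{\gamma/d}}=-(1\wedge\theta)^{\gamma/d}\,q.$$
\end{theorem}

In \cite{W} the constant $A$ is called $A_1$ in case (L) and $A_2$ in case (H). The logarithm in front of $u^\w$ is missing from the statements there, which is a misprint.

The purpose of this paper is to prove both theorems from textbook facts. We keep the classical outline of \cite{Sz,Fu1,KP,W}, in which $u^\w$ is compared with the principal eigenvalue of $-\mathcal L+V^\w$ in a large ball. The three difficult inputs of \cite{W} are replaced as follows.

\begin{itemize}
\item[(i)] \emph{Lower bound for the eigenvalue.} In \cite{Fu1,KP,W} this is deduced from the sharp Lifshitz tail, which in case (L) rests on the Donsker--Varadhan theory. We prove it directly. A function of small energy is concentrated on the cubes of a fixed size that contain no Poisson point. After one truncation in frequency and one in height, the Faber--Krahn inequality bounds the volume of these cubes from below, and a union bound finishes the argument (Proposition \ref{P:tail}).
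\item[(ii)] \emph{Upper bound for the eigenvalue.} In case (H), \cite{W} follows \cite{Fu2} and analyses the fluctuations of $V^\w$ under a tilted Poisson law. We use instead that $\sum_i|\w_i|^{-d-\beta}$ is a one-sided stable variable, whose lower tail is given by Cram\'er's theorem. Emptying a ball, at negligible cost, then makes the potential nearly constant (Proposition \ref{P:test}).
\item[(iii)] \emph{Reaching a favourable region.} In place of Dirichlet heat kernel estimates, we prescribe the jumps of a compound Poisson part of $Z$ (Proposition \ref{P:lower}).
\end{itemize}

The ideas in (i) have precedents for local operators. The closest one known to us is the work of Ding and Xu \cite{DX} on the simple random walk among Bernoulli obstacles, which combines a volume bound for nearly empty boxes, level sets of the eigenfunction and the Faber--Krahn inequality. Variational approaches for the Laplacian go back to Yurinsky \cite{Yu} (cited from memory) and Merkl and W\"uthrich \cite{MW}. Lemma \ref{L:loc} is the nonlocal form of Lieb's averaging argument \cite{Li}; see \cite{GK} for a similar localization in the parabolic Anderson model. The use of a large empty ball in case (L) of Proposition \ref{P:test} is as in \cite{Sz,KP,W}.

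The same estimates, with one more lemma, close the gap in Theorem \ref{T1}. This was left open in \cite{KP} and \cite[Section 4.1]{W}, and we know of no earlier proof.

\begin{proposition}\label{P:sharp}
In the setting of Theorem {\rm\ref{T1}}, $\Q$-almost surely, for every $x\in\R^d$,
$$\lim_{t\to\infty}\frac{\log u^\w(t,x)}{t^{d/(d+\gamma)}}=-K.$$
\end{proposition}

Section \ref{s2} states the standard results that we quote and proves two lemmas on the potential. Section \ref{s3} contains the main estimates, and Section \ref{s4} deduces Theorems \ref{T1} and \ref{T2}. Proposition \ref{P:sharp} is proved in the appendix, on which nothing else depends.

\section{Preliminaries}\label{s2}

We write $B_R=B(0,R)$, and $\|\cdot\|$ is the norm of $L^2(\R^d)$. Functions on $\R^d$ are real valued and the Fourier transform is unitary. For $x\in\R^d$, let $[x]\in\Z^d$ be the point with $x\in[x]+[0,1)^d$. Positive constants $c,C$ may change from line to line, and $C_\w$ may also depend on $\w$. We often drop the superscript $\w$.

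\subsection{L\'evy processes}

For both classes of processes,
\begin{equation}\label{e:psi}
c(1\wedge|\xi|^2)\le\psi(\xi)\le\sigma|\xi|^\alpha,\qquad\lim_{\xi\to0}\frac{\psi(\xi)}{\sigma|\xi|^\alpha}=1,\qquad e^{-\psi}\in L^2(\R^d).
\end{equation}
This is clear in case (S). In case (E), the upper bound and the limit follow from $1-\cos s\le s^2/2$, radial symmetry and dominated convergence. Integrating only over $|z|\le1\wedge|\xi|^{-1}$ gives $\psi(\xi)\ge c(|\xi|^2\wedge|\xi|^{\alpha_0})$, which yields the other two claims. In particular, under $\Pp_0$ the variable $Z_1$ has a density $p_1\in L^2(\R^d)$.

Define
\begin{gather*}
\E(f)=\int\psi|\hat f|^2\,d\xi=\frac12\iint(f(x+z)-f(x))^2J(z)\,dx\,dz,\\
\E^{(\alpha)}(f)=\sigma\int|\xi|^\alpha|\hat f|^2\,d\xi,
\end{gather*}
so that $\la=\inf\{\E^{(\alpha)}(\chi):\chi\in C_c^\infty(B_1),\ \|\chi\|=1\}$. For such a function $\chi$, put $\chi_{a,z}(x)=a^{-d/2}\chi((x-z)/a)$. By \eqref{e:psi} and scaling,
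\begin{equation}\label{e:scale}
\|\chi_{a,z}\|=1,\qquad\E(\chi_{a,z})\le a^{-\alpha}\E^{(\alpha)}(\chi).
\end{equation}
Symmetric decreasing rearrangement does not increase $\E^{(\alpha)}$; see \cite[Lemma 7.17]{LL} for $\alpha=2$ and \cite[Theorem A.1]{FS} for $\alpha<2$. This gives the \emph{Faber--Krahn inequality}: for $0\le g\in L^2(\R^d)$,
\begin{equation}\label{e:FK}
|\{g>0\}|\le w_da^d\quad\Longrightarrow\quad\E^{(\alpha)}(g)\ge\la a^{-\alpha}\|g\|^2.
\end{equation}

Let $Z_t^*=\sup_{s\le t}|Z_s|$. We quote the following moment criterion \cite[Theorems 25.3 and 25.18]{Sa}. If $F\ge0$ is continuous and submultiplicative on $[0,\infty)$, increases to infinity, and satisfies $\int_{|z|>1}F(|z|)J(z)\,dz<\infty$, then $\Ee_0F(Z_1^*)<\infty$. In case (S), take $F(s)=(1+s)^{\alpha'}$ with $0<\alpha'<\alpha$, and note that $Z_t^*$ has the law of $t^{1/\alpha}Z_1^*$. In case (E), take $F(s)=\exp(c_0s^\vartheta/2)$, and note that $\Ee_0F(Z_t^*)\le(\Ee_0F(Z_1^*))^{\lceil t\rceil}$ by independence of increments. Markov's inequality then gives, for $t,R\ge1$,
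\begin{equation}\label{e:exit}
\Pp_0(Z_t^*\ge R/2)\le\begin{cases}C_{\alpha'}\,tR^{-\alpha'}&\text{in case (S), for every }\alpha'\in(0,\alpha),\\ \exp(Ct-cR^\vartheta)&\text{in case (E)}.\end{cases}
\end{equation}

\subsection{Random potential}

\begin{lemma}\label{L:far}
Almost surely there is $C_\w<\infty$ such that, for all $R\ge2$, $x\in B_R$ and $a\ge1$,
$$V(x)\le C_\w\log R,\qquad\sum_{|\w_i-x|>a}\varphi(x-\w_i)\le C_\w a^{-\beta}(1+a^{-d}\log R).$$
For $\beta=\infty$ the last sum is zero.
\end{lemma}

\begin{proof}
For $z\in\Z^d$ and integers $n\ge1$ we have $\Ee_\Q e^{\mu(B(z,n))}\le e^{2\rho w_dn^d}$. Hence
$$\Q\Big(\mu(B(z,n))\ge(2\rho w_d+1)n^d+(d+1)\log(2+|z|)\Big)\le e^{-n^d}(2+|z|)^{-d-1},$$
which is summable in $(z,n)$. By the Borel--Cantelli lemma, at most $C_\w(a^d+\log R)$ points lie within distance $a$ of $x$, simultaneously for all $R,x,a$ as in the statement. For $\beta<\infty$, the points with $2^ka<|\w_i-x|\le2^{k+1}a$ therefore contribute at most $C_\w(2^ka)^{-d-\beta}((2^ka)^d+\log R)$. Summing over $k\ge0$ proves the second bound. The first follows by taking $a=1$ and adding the points within distance $1$.
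\end{proof}

The rate function in both tail regimes will be
\begin{equation}\label{e:I}
I(b)=d\,(q/b)^{d/\gamma},\qquad b>0.
\end{equation}
Note that $I(b)>d$ for $b<q$, and $I(b)<d$ for $b>q$.

We use \emph{Cram\'er's theorem} in the following form, which needs no moment assumption \cite{CP}: if $\bar S_n$ is the mean of $n$ independent copies of a real random variable $S$, then
$$\lim_{n\to\infty}\frac1n\log\Q(\bar S_n\le1)=\inf_{s\ge0}\big(s+\log\Ee_\Q e^{-sS}\big).$$

\begin{lemma}\label{L:stable}
In case {\rm(H)}, let $S(x)=\sum_i|x-\w_i|^{-d-\beta}$. For every $b>0$,
$$\lim_{r\to\infty}r^{-d}\log\Q(S(0)\le br^{-\beta})=-I(b).$$
\end{lemma}

\begin{proof}
Put $\zeta=d/(d+\beta)$ and $a_0=\rho w_d\Gamma(1-\zeta)$. Then
$$\log\Ee_\Q e^{-sS(0)}=-\rho\int\big(1-e^{-s|y|^{-d-\beta}}\big)\,dy=-a_0s^\zeta.$$
Comparing Laplace transforms, we see that the mean of $n$ independent copies of $S(0)$ has the law of $n^{\beta/d}S(0)$. Thus
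$$\lim_{n\to\infty}\frac1n\log\Q(S(0)\le n^{-\beta/d})=\inf_{s\ge0}(s-a_0s^\zeta)=-(1-\zeta)\zeta^{d/\beta}a_0^{(d+\beta)/\beta}=-dq^{d/\beta}.$$
Now take for $n$ the two integers nearest to $b^{-d/\beta}r^d$ and use monotonicity.
\end{proof}

\subsection{Feynman--Kac semigroup}

By Lemma \ref{L:far}, $V$ is almost surely locally bounded. For an open set $D$ with exit time $\tau_D$, let
\begin{gather*}
T_t^Df(x)=\Ee_x\Big[e^{-\int_0^tV(Z_s)\,ds}f(Z_t);\,\tau_D>t\Big],\qquad\E^V(f)=\E(f)+\int Vf^2\,dx,\\
\lambda(D)=\inf\{\E^V(f):f\in C_c^\infty(D),\ \|f\|=1\}.
\end{gather*}
The Feynman--Kac formula says that $(T_t^D)$ is the self-adjoint semigroup on $L^2(D)$ associated with the closure of $(\E^V,C_c^\infty(D))$; see \cite[Sections 4.4 and 6.1]{FOT}. The spectral theorem and Jensen's inequality give
\begin{equation}\label{e:spec}
\|T_t^D\|_{L^2\to L^2}\le e^{-t\lambda(D)},\qquad\langle f,T_t^Df\rangle\ge e^{-t\E^V(f)}\quad\text{for }f\in C_c^\infty(D),\ \|f\|=1.
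\end{equation}

\section{General bounds for quenched asymptotics of $u^\w(t,x)$}\label{s3}

In this section $Z$ is of type (S) or (E), and $\beta\ne\alpha$. To treat the two tail regimes together, put
$$m(D)=\lambda(D),\ \ \kappa=d/2\quad\text{in case (L)};\qquad m(D)=\inf_DV,\ \ \kappa=0\quad\text{in case (H)}.$$
In both cases $m(D)\le\lambda(D)$, and $m(D)$ decreases as $D$ grows.

\subsection{Quenched bounds for $u^\w(t,x)$}

\subsubsection{\bf Upper bounds}

The following estimate is standard; compare \cite[Lemma 3.1]{KP}.

\begin{proposition}\label{P:upper}
For $t\ge1$ and $R>2|x|$,
$$u(t,x)\le\Pp_0(Z_t^*\ge R/2)+CR^\kappa e^{-(t-1)m(B_R)}.$$
\end{proposition}

\begin{proof}
With $D=B_R$, we have $u(t,x)\le\Pp_0(Z_t^*\ge R/2)+T_t^D\I_D(x)$. The last term is at most $e^{-t\inf_DV}$. By the Markov property at time $1$, the Cauchy--Schwarz inequality and \eqref{e:spec}, it is also at most $\|p_1\|\,\|T_{t-1}^D\I_D\|\le CR^{d/2}e^{-(t-1)\lambda(D)}$.
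\end{proof}

\subsubsection{\bf Lower bounds}

Set
$$\Psi(R)=\begin{cases}R^{-d-\alpha}(\log R)^{-2}&\text{in case (S)},\\ \exp(-R^\vartheta(\log R)^2)&\text{in case (E)}.\end{cases}$$

\begin{proposition}\label{P:lower}
Almost surely, for every $x\in\R^d$, all large $R$ and all $t>0$,
$$u(t,x)\ge\Psi(R)\int_{B_R}u(t,y)\,dy.$$
\end{proposition}

\begin{proof}
Let $j(s)=c(1+s)^{-d-\alpha}$ in case (S), and $j(s)=c(\I_{\{s\le1\}}+e^{-c_0s^\theta}\I_{\{s>1\}})$ in case (E). Then $j$ is non-increasing, and $j(|z|)\le J(z)$ if $c$ is small. Under $\Pp_x$ we may write $Z=x+Y+N$, where $N$ is a compound Poisson process with L\'evy measure $j(|z|)\,dz$ and $Y$ is an independent L\'evy process. Fix $M$ such that $\sup_{s\le1}|Y_s|\le M$ with probability at least $1/2$. Let $R\ge3+|x|+M$ and $\delta=1/\log R$.

For $n\ge1$, consider the event that during $[0,\delta]$ the process $N$ jumps exactly $n$ times and stays in $B_{3R}$. On this event, $N_\delta$ has at $y\in B_{2R}$ the density
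$$e^{-\delta\int j(|z|)dz}\,\frac{\delta^n}{n!}\int_{(B_{3R})^{n-1}}\prod_{i=1}^nj(|y_i-y_{i-1}|)\,dy_1\cdots dy_{n-1},\qquad y_0=0,\ y_n=y.$$
Restricting the integral to $|y_i-iy/n|<1/4$ shows that this density is at least
$$\pi_n=\left(\frac{c\,j(2R/n+1/2)}{n\log R}\right)^n.$$
If in addition $\sup_{s\le1}|Y_s|\le M$, then $B_R-x-Y_\delta\subset B_{2R}$ and $Z$ stays in $B_{4R}$ up to time $\delta$. In that case $\int_0^\delta V(Z_s)\,ds\le C_\w$ by Lemma \ref{L:far}. The Markov property at time $\delta$ and conditioning on $Y$ now yield
$$u(t,x)\ge u(t+\delta,x)\ge\tfrac12e^{-C_\w}\pi_n\int_{B_R}u(t,y)\,dy.$$

In case (S), $\pi_1\ge cR^{-d-\alpha}/\log R$. In case (E) with $\theta\le1$, $\pi_1\ge e^{-CR^\theta}$. In case (E) with $\theta>1$, $\pi_{\lceil4R\rceil}\ge e^{-CR\log R}$, because $j(1)>0$. Each of these bounds exceeds $2e^{C_\w}\Psi(R)$ for large $R$.
\end{proof}

\subsection{Estimates for the principal Dirichlet eigenvalue}

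\subsubsection{\bf Lower bounds}

The next proposition takes the place of the Lifshitz tail.

\begin{proposition}\label{P:tail}
For all $b,L>0$,
$$\limsup_{r\to\infty}r^{-d}\log\Q\big(m(B_{Lr})<br^{-\gamma}\big)\le-I(b).$$
\end{proposition}

\begin{proof}
All error terms below refer to $r\to\infty$ and are uniform in the configuration and in the test function.

\emph{Case} (H). Suppose that $V(x)<br^{-\beta}<1$ for some $x\in B_{Lr}$. Then every $\w_i$ is at distance at least $(r^\beta/b)^{1/(d+\beta)}$ from $x$. This distance tends to infinity, so $S([x])\le(1+o(1))br^{-\beta}$. There are $O(r^d)$ possible values of $[x]$, and the claim follows from Lemma \ref{L:stable} and the continuity of $I$.

\emph{Case} (L). Fix $\ell\ge1$ and $0<a<(\la/b)^{1/\alpha}$, and put $v=w_d(ar)^d$. Partition $\R^d$ into a grid of cubes of side $\ell$. Let $E$ be the union of those cubes that meet $B_{Lr}$ and contain no Poisson point. At most $(2Lr/\ell+2)^d$ cubes meet $B_{Lr}$, so a union bound over the possible sets $E$ gives
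$$\Q(|E|>v)\le2^{(2Lr/\ell+2)^d}e^{-\rho v}.$$
We claim that, for all $r$ beyond a deterministic threshold,
\begin{equation}\label{e:claim}
|E|\le v\quad\Longrightarrow\quad\lambda(B_{Lr})\ge br^{-\alpha}.
\end{equation}
Given this, the upper limit in the statement is at most $(2L/\ell)^d\log2-\rho w_da^d$. This tends to $-I(b)$ as $\ell\to\infty$ and $a\uparrow(\la/b)^{1/\alpha}$.

To prove \eqref{e:claim}, suppose that $|E|\le v$ and that some $f\in C_c^\infty(B_{Lr})$ satisfies $\|f\|=1$ and $\E^V(f)<br^{-\alpha}$.

We first show that $f$ is concentrated on $E$. If $x\in B_{Lr}\setminus E$, then the cube of $x$ contains a point $\w_i$. We have $V\ge1$ on $B(\w_i,1)$, and this ball lies in $B(x,\ell')$, where $\ell'=\sqrt d\,\ell+1$. Therefore
$$w_df(x)^2\le2\int_{|y|<\ell'}\big[(f(x+y)-f(x))^2+V(x+y)f(x+y)^2\big]\,dy.$$
By Plancherel's theorem and \eqref{e:psi}, $\|f(\cdot+y)-f\|^2\le C(1+|y|^2)\E(f)$. Integration in $x$ thus gives
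\begin{equation}\label{e:conc}
\|f\I_{E^c}\|^2\le C_\ell\,\E^V(f)=O(r^{-\alpha}).
\end{equation}

Next let $\varepsilon=1/\log r$, and define $h$ and $g$ by
$$\hat h=\hat f\,\I_{\{|\xi|\le\varepsilon\}},\qquad g=\big(|h|-\varepsilon v^{-1/2}\big)^+.$$
Since $|g(x)-g(y)|\le|h(x)-h(y)|$, the limit in \eqref{e:psi} gives
\begin{equation}\label{e:energy}
\E^{(\alpha)}(g)\le\E^{(\alpha)}(h)\le(1+o(1))\E(f)\le(b+o(1))r^{-\alpha}.
\end{equation}
The lower bound in \eqref{e:psi} gives $\|f-h\|^2\le C\varepsilon^{-2}\E(f)=o(\varepsilon^2)$. Together with \eqref{e:conc}, this shows that $\|h\I_{E^c}\|=o(\varepsilon)$ and $\|h\I_E\|=1-o(1)$. By Chebyshev's inequality and the triangle inequality,
$$|\{g>0\}|\le|E|+v\varepsilon^{-2}\|h\I_{E^c}\|^2\le(1+o(1))v,\qquad\|g\|\ge\|h\I_E\|-\varepsilon=1-o(1).$$
Now \eqref{e:FK} yields $\E^{(\alpha)}(g)\ge(\la a^{-\alpha}-o(1))r^{-\alpha}$. As $\la a^{-\alpha}>b$, this contradicts \eqref{e:energy} for large $r$.
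\end{proof}

\begin{lemma}\label{L:loc}
There is a deterministic constant $C_0$ such that, for all $a\ge3\sqrt d$ and $f\in C_c^\infty(\R^d)$,
$$\E^V(f)\ge\int\big[\lambda(B([x],a))-C_0a^{-\alpha}\big]f(x)^2\,dx.$$
\end{lemma}

\begin{proof}
Fix $\chi$ as in \eqref{e:scale}, and write $\chi_z=\chi_{a/3,z}$. Since $\int\chi_z(x)^2\,dz=1$, expanding the squares gives
$$\int\big(f(x)\chi_z(x)-f(y)\chi_z(y)\big)^2\,dz=(f(x)-f(y))^2+f(x)f(y)\,\|\chi_0(\cdot+y-x)-\chi_0\|^2.$$
Integrate against $\frac12J(y-x)\,dx\,dy$, and use $\int f(x)f(x+w)\,dx\le\|f\|^2$ for every $w$. After adding the potential term, we obtain
$$\int\E^V(f\chi_z)\,dz\le\E^V(f)+\E(\chi_0)\|f\|^2.$$
The left side is at least $\iint\lambda(B(z,a/3))f(x)^2\chi_z(x)^2\,dx\,dz$, and $B(z,a/3)\subset B([x],a)$ whenever $\chi_z(x)\ne0$. By \eqref{e:scale}, the lemma holds with $C_0=3^\alpha\E^{(\alpha)}(\chi)$.
\end{proof}

\begin{proposition}\label{P:eig}
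Almost surely, $\liminf_{R\to\infty}(\log R)^{\gamma/d}\,m(B_R)\ge q$.
\end{proposition}

\begin{proof}
By monotonicity it suffices to consider $R=e^{r^d}$ with $r$ an integer. Fix $b\in(0,q)$ and $L>0$. As $x$ ranges over $B_R$, the point $[x]$ takes $O(e^{dr^d})$ values. Since $I(b)>d$, Proposition \ref{P:tail}, stationarity and the Borel--Cantelli lemma show that almost surely, for large $r$,
$$m(B([x],Lr))\ge br^{-\gamma}\quad\text{for all }x\in B_R.$$
In case (H) this implies $m(B_R)\ge br^{-\beta}$. In case (L), Lemma \ref{L:loc} gives $m(B_R)\ge(b-C_0L^{-\alpha})r^{-\alpha}$. Let $b\uparrow q$ and $L\to\infty$ along sequences.
\end{proof}

\subsubsection{\bf Upper bounds}

\begin{proposition}\label{P:test}
Let $b>q$. Almost surely, for all large $R$ there is $f\in C_c^\infty(B_R)$ with
$$\|f\|=1,\qquad|f|\le1,\qquad\E^V(f)\le b(\log R)^{-\gamma/d}.$$
\end{proposition}

\begin{proof}
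Since $b>q$ is arbitrary, it again suffices to take $R=e^{r^d}$ with $r$ an integer. Suppose that $G_r$ is an event that depends only on the points in $B_{r^2}$, and that
\begin{equation}\label{e:G}
\liminf_{r\to\infty}r^{-d}\log\Q(G_r)>-d.
\end{equation}
The ball $B_R$ contains at least $cr^{-2d}e^{dr^d}$ disjoint balls $B(z,r^2)$, and the corresponding translates of $G_r$ are independent. They all fail with probability at most $\exp(-cr^{-2d}e^{dr^d}\Q(G_r))$, which is summable in $r$. So, almost surely, for every large $r$ there is $z$ such that $B(z,r^2)\subset B_R$ and the configuration $\{\w_i-z\}$ belongs to $G_r$. It remains to choose $G_r$ and $f$.

\emph{Case} (L). By \eqref{e:q} we can choose $0<a<a'$ and $\chi$ as in \eqref{e:scale} such that $\rho w_d(a')^d<d$ and $a^{-\alpha}\E^{(\alpha)}(\chi)<b$. Let $G_r$ be the event that $B_{a'r}$ contains no point. It has probability $e^{-\rho w_d(a'r)^d}$, so \eqref{e:G} holds. Every $x\in B(z,ar)$ is at distance more than $(a'-a)r$ from all Poisson points. As $\log R=r^d$, Lemma \ref{L:far} gives $V\le C_\w r^{-\beta}=o(r^{-\alpha})$ on $B(z,ar)$. By \eqref{e:scale}, $f=\chi_{ar,z}$ has the required properties for large $r$.

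\emph{Case} (H). Fix $b'\in(q,b)$, $\eta\in(\beta/\alpha,1)$ and any $\chi$ as in \eqref{e:scale}. Let $G_r$ be the event that
$$\mu(B_{r/\log r})=0\qquad\text{and}\qquad\sum_{r/\log r\le|\w_i|<r^2}|\w_i|^{-d-\beta}\le b'r^{-\beta}.$$
The two conditions are independent, so $\Q(G_r)\ge e^{-o(r^d)}\,\Q(S(0)\le b'r^{-\beta})$. Since $I(b')<d$, Lemma \ref{L:stable} gives \eqref{e:G}. Let $x\in B(z,r^\eta)$. The points in $B(z,r^2)$ satisfy $|x-\w_i|\ge(1-r^{\eta-1}\log r)|z-\w_i|$, so they contribute at most $(b'+o(1))r^{-\beta}$ to $V(x)$. The other points contribute at most $C_\w r^{-2\beta}$, by Lemma \ref{L:far} with $a=r^2/2$. Finally, $\E(\chi_{r^\eta,z})=O(r^{-\eta\alpha})=o(r^{-\beta})$. Hence $f=\chi_{r^\eta,z}$ has the required properties for large $r$.
\end{proof}

\subsection{Explicit quenched estimates of $u^\w(t,x)$}

\begin{theorem}\label{T:gen}
The following holds almost surely. For all $x\in\R^d$ and $0<q_-<q<q_+$ there is $R_0$ such that, for all $R\ge R_0$ and $t\ge1$,
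\begin{align}
u(t,x)&\le\Pp_0(Z_t^*\ge R/2)+CR^\kappa\exp\big(-q_-t(\log R)^{-\gamma/d}\big),\label{e:U}\\
u(t,x)&\ge\Psi(R)\exp\big(-q_+t(\log R)^{-\gamma/d}\big).\label{e:Lo}
\end{align}
\end{theorem}

\begin{proof}
It suffices to consider rational $q_\pm$. Propositions \ref{P:upper} and \ref{P:eig} give \eqref{e:U}. Take $f$ from Proposition \ref{P:test} with $b=q_+$. Since $|f|\le\I_{B_R}$, \eqref{e:spec} yields
$$\int_{B_R}u(t,y)\,dy\ge\langle f,T_t^{B_R}f\rangle\ge e^{-t\E^V(f)},$$
and \eqref{e:Lo} follows from Proposition \ref{P:lower}. None of the null sets involved depends on $x$.
\end{proof}

\section{The two examples}\label{s4}

Only the choice of $R=R(t)$ in Theorem \ref{T:gen} remains.

\subsection{Stable processes}

\begin{proof}[Proof of Theorem {\rm\ref{T1}}]
For $s>0$, take $\log R=st^{d/(d+\gamma)}$ in \eqref{e:U}, \eqref{e:Lo} and \eqref{e:exit}. Let $t\to\infty$, and then $q_\pm\to q$ and $\alpha'\uparrow\alpha$. We obtain
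\begin{align*}
\liminf_{t\to\infty}\frac{\log u(t,x)}{t^{d/(d+\gamma)}}&\ge-(d+\alpha)s-qs^{-\gamma/d},\\
\limsup_{t\to\infty}\frac{\log u(t,x)}{t^{d/(d+\gamma)}}&\le\max\{-\alpha s,\ \kappa s-qs^{-\gamma/d}\}.
\end{align*}
The first line gives the lower bound, because
\begin{equation}\label{e:K}
\min_{s>0}\big[(d+\alpha)s+qs^{-\gamma/d}\big]=K,
\end{equation}
the minimum being attained at $s=(\gamma q/(d(d+\alpha)))^{d/(d+\gamma)}$. In the second line take $s=(q/(\alpha+\kappa))^{d/(d+\gamma)}$. Both entries then equal $-\alpha(\alpha+\kappa)^{-d/(d+\gamma)}A$. With $\kappa=d/2$ and $\kappa=0$, these are the two stated upper bounds.
\end{proof}

\subsection{Processes with exponentially decaying large jumps}

\begin{proof}[Proof of Theorem {\rm\ref{T2}}]
Take $R=t^{s/\vartheta}$, so that $t(\log R)^{-\gamma/d}=(\vartheta/s)^{\gamma/d}\,t/(\log t)^{\gamma/d}$. If $s>1$, the first term in \eqref{e:U} is at most $e^{-t}$ for large $t$, by \eqref{e:exit}. Hence
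$$\limsup_{t\to\infty}\frac{\log u(t,x)}{t/(\log t)^{\gamma/d}}\le-q_-(\vartheta/s)^{\gamma/d}.$$
If $0<s<1$, then $|\log\Psi(R)|=O(t^s(\log t)^2)=o(t/(\log t)^{\gamma/d})$, and \eqref{e:Lo} gives
$$\liminf_{t\to\infty}\frac{\log u(t,x)}{t/(\log t)^{\gamma/d}}\ge-q_+(\vartheta/s)^{\gamma/d}.$$
Let $s\to1$ and $q_\pm\to q$.
\end{proof}

\begin{remark}
For $\beta=\alpha$, \cite[Proposition 1.3]{W} states that the lower and upper limits in Theorems \ref{T1} and \ref{T2} are finite and negative. This also follows from the above. They are negative by comparison with $\beta=\infty$, since $\varphi$ decreases in $\beta$. For finiteness, the construction in case (L) of Proposition \ref{P:test} now gives $\E^V(f)\le C_\w(\log R)^{-\alpha/d}$, and the proof of Proposition \ref{P:lower} is unchanged. So \eqref{e:Lo} holds with $C_\w$ in place of $q_+$.
\end{remark}

\section{Appendix: the limit in the stable case}\label{s5}

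Assume (S). Then the transition density satisfies $p_s(x)\le C(1+|x|)^{-d-\alpha}$ for $s\in[1,2]$; see \cite{BG}. For a locally bounded Borel function $U\ge-1$, let $k_s(x,y)$ be the kernel of the Feynman--Kac semigroup with potential $U$. That is, $k_s(x,y)$ is $p_s(y-x)$ times the mean of $\exp(-\int_0^sU(Z_v)\,dv)$ over the bridge from $x$ to $y$. It is symmetric, satisfies the Chapman--Kolmogorov equation, and is at most $e^sp_s(y-x)$.

The proof of the next lemma is the doubling argument known as Brandenburg's trick \cite{Br}, as used for matrices with polynomial off-diagonal decay; see \cite{SS}. Sharper bounds on the total mass $\int k_s(x,y)\,dy$ are proved in \cite{KMPW}, but we also need the spatial decay.

\begin{lemma}\label{L:kernel}
Suppose that $\E(f)+\int Uf^2\,dx\ge0$ for all $f\in C_c^\infty(\R^d)$. There are constants $C$ and $0<\eta<d/(d+\alpha)$, independent of $U$, such that
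$$k_s(x,y)\le e^{Cs^\eta}(1+|x-y|)^{-d-\alpha},\qquad s\ge1,\ x,y\in\R^d.$$
\end{lemma}

\begin{proof}
Let $M_s=1\vee\sup_{x,y}(1+|x-y|)^{d+\alpha}k_s(x,y)$, so that $M_s\le C$ for $s\in[1,2]$. By assumption the semigroup is contractive on $L^2$. Hence $\|k_s(x,\cdot)\|\le\|k_1(x,\cdot)\|\le e\|p_1\|$ for $s\ge1$. Splitting the integral at $|y-x|=a:=M_s^{2/(d+2\alpha)}$, we get
$$\int k_s(x,y)\,dy\le Ca^{d/2}+CM_sa^{-\alpha}\le CM_s^{d/(d+2\alpha)}.$$
In $k_{2s}(x,y)=\int k_s(x,z)k_s(z,y)\,dz$, one of $|x-z|$ and $|z-y|$ is at least $|x-y|/2$. Bounding that factor pointwise and integrating the other gives
$$M_{2s}\le CM_s^{2^\eta},\qquad\text{where}\quad2^\eta:=1+\frac d{d+2\alpha}.$$
Iteration from $s\in[1,2]$ yields $\log M_s\le Cs^\eta$. Finally, put $\eta_0=d/(d+\alpha)\in(0,1)$. Strict convexity of $v\mapsto2^{-v}$ on $[0,1]$ gives $2^{-\eta_0}<1-\eta_0/2=2^{-\eta}$, so $\eta<\eta_0$.
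\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{P:sharp}}]
By Theorem \ref{T1}, only the upper bound is needed. Since $u$ decreases in time, we may let $t$ run through the integers. Fix $L>0$ and put $r=t^{1/(d+\gamma)}$, so that $tr^{-\alpha}\le tr^{-\gamma}=r^d$. Define
$$\Lambda_z=1\wedge\lambda(B(z,Lr)),\qquad W(x)=\Lambda_{[x]}-C_0(Lr)^{-\alpha},\qquad U=V-W.$$
For large $t$ we have $|W|\le1$, and Lemma \ref{L:loc} shows that Lemma \ref{L:kernel} applies to $U$. By Jensen's inequality,
$$\exp\Big(-\int_0^{t+2}W(Z_s)\,ds\Big)\le\frac{e^2}t\int_1^{t+1}e^{-tW(Z_s)}\,ds.$$
Since $V=U+W$ and $t^\eta=o(r^d)$, it follows that, for every fixed $x$,
\begin{equation}\label{e:sum}
\begin{split}
u(t+2,x)&\le\frac{e^2}t\int_1^{t+1}\iint k_s(x,y)e^{-tW(y)}k_{t+2-s}(y,y')\,dy'\,dy\,ds\\
&\le\exp\big((C_0L^{-\alpha}+o(1))r^d\big)\,\Sigma_t,
\end{split}
\end{equation}
where $\Sigma_t=\sum_{z\in\Z^d}(1+|z|)^{-d-\alpha}e^{-t\Lambda_z}$ does not depend on $x$.

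We estimate a fractional moment of $\Sigma_t$. For $\zeta\in(d/(d+\alpha),1)$, subadditivity of $v\mapsto v^\zeta$ and stationarity give
$$\Ee_\Q\Sigma_t^\zeta\le C_\zeta\,\Ee_\Q e^{-\zeta t\Lambda_0}.$$
For $\varepsilon>0$ and $n\ge1$,
$$\Ee_\Q e^{-\zeta t\Lambda_0}\le e^{-\zeta n\varepsilon r^d}+\sum_{i=1}^ne^{-\zeta(i-1)\varepsilon r^d}\,\Q(\Lambda_0<i\varepsilon r^{-\gamma}).$$
As $m\le\lambda$, Proposition \ref{P:tail} applies to each term of the sum. Letting $t\to\infty$, then $n\to\infty$, and then $\varepsilon\to0$, we find
$$\limsup_{t\to\infty}r^{-d}\log\Ee_\Q\Sigma_t^\zeta\le-\inf_{b>0}[\zeta b+I(b)].$$
By Markov's inequality and the Borel--Cantelli lemma, almost surely $\Sigma_t^\zeta\le t^2\,\Ee_\Q\Sigma_t^\zeta$ for all large integers $t$. So \eqref{e:sum} gives, almost surely and for all $x$,
$$\limsup_{t\to\infty}\frac{\log u(t,x)}{t^{d/(d+\gamma)}}\le C_0L^{-\alpha}-\inf_{b>0}[b+I(b)/\zeta].$$
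Let $L\to\infty$ and $\zeta\downarrow d/(d+\alpha)$ along sequences. The substitution $b=qs^{-\gamma/d}$ turns $I(b)$ into $ds$, so the right side tends to $-K$ by \eqref{e:K}.
\end{proof}

\end{document}
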